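# Scalar Casimir effect for $D$-dimensional eccentric Robin spheres: vacuum densities and global stability

Claude

*Autonomous unpublished manuscript*

The vacuum energy-momentum tensor of a massive scalar field with general curvature coupling is found between two nested Robin spheres in $D\ge2$ dimensions. The centres may be separated by any distance $c$ short of contact. We derive the net force, the surface part of the interaction energy and the spring constant of the concentric position. The direction of the force is then determined without approximation, for all radii and masses. If one sphere is Dirichlet and the Robin coefficient of the other lies in an explicit interval containing the Neumann value, the force is restoring at every displacement and the energy grows without bound at contact. For two spheres of the same type, every coefficient in the expansion of the energy in $c^2$ is negative. We also prove a converse of the Earnshaw theorem for Casimir forces. The energy of a Neumann sphere in a Dirichlet cavity of any shape is strictly subharmonic in its position. The same holds, under an explicit bound on the contrast, for two dielectric bodies of any shape in a fluid of intermediate permittivity.

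PACS number(s): 03.70.+k, 11.10.Kk

## 1. Introduction

Plates with identical boundary conditions attract, whereas a conducting plate repels an infinitely permeable one [1]. It is natural to ask whether such repulsion can hold a body at the centre of a cavity. Casimir forces are not additive, so the answer does not follow from the result for plates.

For concentric Robin spheres in $D$ dimensions, Saharian [2] obtained the Wightman function, the vacuum energy-momentum tensor (EMT), the pressures, and the splitting of the energy into volume and surface parts. The splitting was later extended to general boundaries [3], and the spherical densities to curved backgrounds [4]. The net force between concentric spheres vanishes by symmetry, and these results do not say whether the equilibrium is stable.

Displaced bodies have been treated with the scattering formula, which expresses the interaction energy through an infinite determinant [5,6]. It has been evaluated numerically and in limiting cases for eccentric cylinders [7] and for a body in a conducting shell [8]. Teo obtained the asymptotics near contact for nested Robin spheres in $D=3$, and treated two spheres in general $D$ [9]. Stable suspension in a fluid was found numerically for cylinders [10]. For spherical cavities it was shown for asymptotically small bodies, and numerically for selected finite spheres [11].

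There are few general theorems on the direction of the net force. Mirror-symmetric bodies attract [12]. For a Dirichlet shell, the heat trace and the determinant of the Laplacian are monotone in the eccentricity [13]. The closest result to ours is that of Rahi, Kardar and Emig [14]. They showed that the energy has a nonpositive Laplacian when the scattering operators of the bodies have the same sign, which excludes stability. For opposite signs their expression contains competing terms. They observed that the destabilizing one is typically the smaller, but gave no bound on it.

In this paper the results of [2] for the spherical layer are extended to arbitrary eccentricity, and stability is proved for opposite signs in two ways. For two spheres we show that every minor of the translation matrix is a power series in $c$ with nonnegative coefficients. The mechanism is the non-crossing argument of Karlin and McGregor [15]. Positivity of the individual translation coefficients for harmonic functions was used recently for a Steklov eigenvalue [16], but here all the minors are needed. For other shapes we bound the destabilizing term of [14].

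Section 2 gives the Wightman function and the EMT. Section 3 treats the force and the energy. The direction of the force is found in section 4, and general shapes are considered in section 5. Section 6 summarizes the results. The appendix contains the properties of the translation matrix and the convergence estimates.

## 2. Vacuum EMT between eccentric spheres

Consider a real scalar field of mass $m\ge0$ and curvature coupling $\xi$ in flat space. The outer sphere has radius $b$ and centre at the origin. The inner one has radius $a$ and centre $\mathbf c=c\,\mathbf e_z$. We write $\mathbf y=\mathbf x-\mathbf c$, and $\delta=b-a-c>0$ for the smallest gap. The boundary conditions are

$$
(h_j-\mathbf n\cdot\nabla)\varphi=0,\qquad j=a,b, \tag{2.1}
$$

where $\mathbf n$ points into the layer between the spheres. In the notation of [2], $h=-A_1/B_1$. The value $h=\infty$ gives the Dirichlet condition.

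For imaginary frequency $\zeta>0$ put $\kappa=\sqrt{\zeta^2+m^2}$ and

$$
u_l(r)=r^{1-D/2}I_\nu(\kappa r),\qquad v_l(r)=r^{1-D/2}K_\nu(\kappa r),\qquad \nu=l+D/2-1 .
$$

Their Wronskian is $u_l'v_l-u_lv_l'=r^{1-D}$. We shall use

$$
P_l=u_l'/u_l,\qquad Q_l=-v_l'/v_l,\qquad \sigma_l=(u_l/v_l)^{1/2}. \tag{2.2}
$$

Both $P_l$ and $Q_l$ increase strictly with $l$ and $\kappa$ (see the appendix). Their lower limits are

$$
\bar P(r)=m\frac{I_{D/2}(mr)}{I_{D/2-1}(mr)},\qquad \bar Q(r)=m\frac{K_{D/2}(mr)}{K_{D/2-1}(mr)}. \tag{2.3}
$$

For $m=0$ these become $\bar P=0$ and $\bar Q=(D-2)/r$.

As in [2], we assume that there are no modes with imaginary frequency. For the single spheres this means $h_a\ge-\bar Q(a)$ and $h_b\ge-\bar P(b)$. For the layer it means

$$
\mathcal E[\phi]=\int\left(|\nabla\phi|^2+m^2\phi^2\right)d^Dx+\sum_jh_j\oint_j\phi^2\,dS\ge0 , \tag{2.4}
$$

with $\phi=0$ on a Dirichlet sphere. Condition (2.4) is automatic if $h_a,h_b\ge0$. It is also automatic if one sphere is Dirichlet, because $\phi$ can then be continued by zero through that sphere.

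Let $Y_\alpha$ be real orthonormal spherical harmonics, with degrees $l=l(\alpha)$. Let $u(\mathbf x)$ and $v(\mathbf x)$ be the columns with entries $u_lY_\alpha$ and $v_lY_\alpha$. Quantities labelled only by $l$ are regarded as diagonal matrices. The free Green function of $-\Delta+\kappa^2$ is $G_0=u(\mathbf x)^Tv(\mathbf x')$ for $|\mathbf x|<|\mathbf x'|$. The two centres are related by

$$
u(\mathbf x)=Uu(\mathbf y),\qquad v(\mathbf y)=Uv(\mathbf x)\quad(|\mathbf x|>c),\qquad U=e^{\kappa cX}, \tag{2.5}
$$

where $X$ is the symmetric matrix of multiplication by $\cos\theta$ (see the appendix).

The Green functions of the single spheres are [2]

$$
G_a=G_0-v(\mathbf y)^TAv(\mathbf y'),\qquad G_b=G_0-u(\mathbf x)^TBu(\mathbf x'),
$$

with $A=\sigma(a)^2R_a$, $B=\sigma(b)^{-2}R_b$ and

$$
R_{a,l}=\frac{h_a-P_l(a)}{h_a+Q_l(a)},\qquad R_{b,l}=\frac{h_b-Q_l(b)}{h_b+P_l(b)}. \tag{2.6}
$$

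A Dirichlet sphere has $R=1$.

In the layer we write $G=G_0-v(\mathbf y)^Tp-u(\mathbf x)^Tq$. By (2.5), the two boundary conditions read

$$
p=A[v(\mathbf y')-Uq],\qquad q=B[u(\mathbf x')-Up].
$$

Eliminating $q$ gives

$$
G(\mathbf x,\mathbf x')=G_b(\mathbf x,\mathbf x')-w(\mathbf x)^TC\,w(\mathbf x'), \tag{2.7}
$$

$$
w(\mathbf x)=v(\mathbf y)-UBu(\mathbf x),\qquad W=UBU,\qquad C=(1-AW)^{-1}A .
$$

These infinite products are defined through the rescaled matrices

$$
Z=\sigma(a)U\sigma(b)^{-1},\qquad M=\sigma(a)^{-1}AW\sigma(a)=R_aZR_bZ^T . \tag{2.8}
$$

The appendix shows that $R_a$ and $R_b$ are bounded and that $Z$ is of trace class. It also shows that the series converge geometrically in $l$ and decay exponentially in $\kappa$ at interior points.

The operator $1-M$ is invertible. Indeed, if $Mf=f\ne0$, then

$$
\phi=w^T\sigma(a)f \tag{2.9}
$$

is a nonzero solution of $\Delta\phi=\kappa^2\phi$ satisfying (2.1). Green's identity gives $\mathcal E[\phi]+\zeta^2\|\phi\|^2=0$, which contradicts (2.4). Since $\det(1-M)\to1$ as $\kappa\to\infty$, the determinant is positive for all $\kappa>m$.

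Now suppose that the layer has no zero-frequency mode, and put $g=G-G_0$. We apply the identity

$$
\frac{e^{-\omega|\tau|}}{2\omega}=\frac1\pi\int_0^\infty\frac{\cos\zeta\tau}{\zeta^2+\omega^2}\,d\zeta
$$

to each mode, subtract the Minkowskian part and continue to real time. For small $|t-t'|$ this gives

$$
\langle\varphi(x)\varphi(x')\rangle_{\rm reg}=\frac1\pi\int_0^\infty d\zeta\,g(\mathbf x,\mathbf x')\cosh\zeta(t-t'). \tag{2.10}
$$

Substitution into $T_{ik}=\partial_i\varphi\partial_k\varphi+[(\xi-\tfrac14)\eta_{ik}\Box-\xi\partial_i\partial_k]\varphi^2$ yields

$$
\langle T_{00}\rangle=\frac1\pi\int_0^\infty d\zeta\left[(\tfrac14-\xi)\Delta-\zeta^2\right]g(\mathbf x,\mathbf x), \tag{2.11}
$$

$$
\langle T_{jk}\rangle=\frac1\pi\int_0^\infty d\zeta\left\{\partial_j\partial_k'g\big|_{\mathbf x'=\mathbf x}+\left[(\xi-\tfrac14)\delta_{jk}\Delta-\xi\partial_j\partial_k\right]g(\mathbf x,\mathbf x)\right\} \tag{2.12}
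$$

for spatial indices $j,k$. The energy flux vanishes. At $c=0$ one has $U=1$, and the formulas of section 5 of [2] are recovered.

## 3. Vacuum force and Casimir energy

The force on the inner sphere is $F=-\oint\langle T_{zk}\rangle n_k\,dS$. The integral is taken over $|\mathbf y|=\rho$, with $a<\rho<b-c$ and $\mathbf n=\mathbf y/\rho$. Positive $F$ points away from the origin.

Any smooth vector field satisfies $\oint n_z\nabla\cdot\mathbf V\,dS=\oint\mathbf n\cdot\partial_z\mathbf V\,dS$. Taking $\mathbf V=\nabla[g(\mathbf x,\mathbf x)]$ shows that the terms with $\xi$ in (2.12) do not contribute. Next consider a term $\phi(\mathbf x)\psi(\mathbf x')$ of $g$, where both factors solve $\Delta\phi=\kappa^2\phi$. Taking $\mathbf V=\psi\nabla\phi$ shows that its symmetrized contribution to the flux is $\frac12\{\partial_z\phi,\psi\}$, where

$$
\{\phi,\psi\}=\oint(\phi\,\partial_n\psi-\psi\,\partial_n\phi)\,dS .
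$$

The only nonzero brackets are $\{v_\alpha,u_\beta\}=-\{u_\beta,v_\alpha\}=\delta_{\alpha\beta}$. By (2.5), $\partial_zu=\kappa Xu$ and $\partial_zv=-\kappa Xv$. Near the inner sphere, with all waves referred to its centre,

$$
g=-u^TWu-(v-Wu)^TC(v-Wu). \tag{3.1}
$$

The flux at fixed $\zeta$ is therefore

$$
-\tfrac{\kappa}{2}\,{\rm tr}[C(XW+WX)]=-\tfrac12{\rm tr}(C\,\partial_cW).
$$

It follows that

$$
F=-\frac1{2\pi}\int_0^\infty d\zeta\,\partial_c\Xi,\qquad \Xi=\ln\det(1-AUBU), \tag{3.2}
$$

and the corresponding potential is

$$
E(c)=\frac1{2\pi}\int_0^\infty d\zeta\,\Xi . \tag{3.3}
$$

This is the scattering formula for the interaction part of the zero-point energy [5,9]. The local stresses thus reproduce it for every $\xi$.

The integrals converge exponentially at the upper limit. The lower limit needs attention only when $m=0$ or when one of the stability conditions is saturated. We check it below in every case for which a sign is asserted.

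Next consider the surface energy. By [2] and (2.1), its density on a Robin sphere is $(\frac12-2\xi)h_j\varphi^2$. Rearranging (3.1) and (2.7), we find near the inner and outer sphere respectively

$$
G-G_a=-(u-Av)^TW(1-AW)^{-1}(u-Av),\qquad G-G_b=-(v-Bu)^TUCU(v-Bu).
$$

In each formula the waves refer to the centre of that sphere. The Wronskian gives

$$
\frac{\partial A_l}{\partial h_a}=a^{D-1}(u_l-A_lv_l)^2\big|_a,\qquad \frac{\partial B_l}{\partial h_b}=b^{D-1}(v_l-B_lu_l)^2\big|_b .
$$

Hence $\oint_j(G-G_j)(\mathbf x,\mathbf x)\,dS=\partial\Xi/\partial h_j$. The surface energy induced on each sphere by the other is

$$
E_j^{\rm(surf)}=\frac{1-4\xi}{2\pi}\int_0^\infty d\zeta\,h_j\frac{\partial\Xi}{\partial h_j}. \tag{3.4}
$$

The volume part is $E-E_a^{\rm(surf)}-E_b^{\rm(surf)}$ [2,3].

Finally we expand in $t=\kappa c$:

$$
W=B+t(XB+BX)+t^2\left(XBX+\tfrac12X^2B+\tfrac12BX^2\right)+\dots
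$$

The matrix $X$ connects only neighbouring degrees. Put $S_l=(1-A_lB_l)^{-1}$. A pair $\alpha,\beta$ with degrees $l,l+1$ contributes to $\Xi$ the second-order term

$$
-t^2X_{\alpha\beta}^2(B_l+B_{l+1})\left[S_lA_l+S_{l+1}A_{l+1}+S_lS_{l+1}A_lA_{l+1}(B_l+B_{l+1})\right].
$$

The square bracket equals $S_lS_{l+1}(A_l+A_{l+1})$.

Let $x_l$ be the sum of $X_{\alpha\beta}^2$ over such pairs. By isotropy $x_{l-1}+x_l=D_l/D$, where $D_l=\binom{l+D-2}{l}+\binom{l+D-3}{l-1}$ is the number of harmonics of degree $l$. Since $x_{-1}=0$, we get $x_l=\binom{l+D-2}{l}/D$.

Suppose that $R_a$, $R_b$ and $S_l$ stay bounded as $\kappa\to m$. The expansion is then uniform in $\zeta$, and $F=-kc+O(c^3)$ with

$$
k=-\frac1{\pi D}\sum_{l=0}^\infty\binom{l+D-2}{l}\int_0^\infty d\zeta\,\kappa^2\,\frac{(A_l+A_{l+1})(B_l+B_{l+1})}{(1-A_lB_l)(1-A_{l+1}B_{l+1})}. \tag{3.5}
$$

The corresponding expansion for conducting cylinders was carried out in [7].

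## 4. Direction of the force for arbitrary displacement

We say that a sphere is of *Neumann type* if its coefficient satisfies

$$
-\bar Q(a)\le h_a\le\bar P(a)\quad\text{(inner)},\qquad -\bar P(b)\le h_b\le\bar Q(b)\quad\text{(outer)}. \tag{4.1}
$$

The lower limits are the stability conditions of section 2. By (2.6), such a sphere has $R_l<0$ for all $l$ and all $\kappa>m$.

The intervals (4.1) always contain the Neumann value $h=0$. For $m=0$ they are $2-D\le ah_a\le0$ and $0\le bh_b\le D-2$. For $D\ge3$ they then include the TM condition $\partial_r(r^{D-2}\varphi)=0$ and the conformal condition $bh_b=-ah_a=(D-1)^2/2D$.

If each sphere is Dirichlet or of Neumann type, then

$$
\Xi=\ln\det(1\pm LL^T),\qquad L=|A|^{1/2}U|B|^{1/2}=|R_a|^{1/2}Z|R_b|^{1/2}. \tag{4.2}
$$

The upper sign applies to opposite types and the lower sign to equal types.

### Spheres of opposite types

The Fredholm expansion and the Cauchy–Binet formula give

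$$
e^{\Xi}=\sum_{I,J}\ \prod_{\alpha\in I}|A_\alpha|\prod_{\beta\in J}|B_\beta|\ (\det U_{IJ})^2 . \tag{4.3}
$$

Here $I$ and $J$ run over finite index sets of equal size, and $U_{IJ}$ is the corresponding submatrix.

The appendix shows that each $\det U_{IJ}$ is an even or odd power series in $c$ with nonnegative coefficients. In the entry $U_{00}$, which is the angular average of $e^{\kappa c\cos\theta}$, every even power occurs. All terms of (4.3) are nonnegative and may be rearranged, so

$$
e^\Xi=\sum_{p=0}^\infty d_p(\kappa)\,c^{2p},\qquad d_p(\kappa)>0,\qquad 0\le c<b-a. \tag{4.4}
$$

For $c>0$, the quantities $c\partial_c\Xi$ and $(c\partial_c)^2\Xi$ are the mean and the variance of $2p$ with respect to the weights $d_pc^{2p}e^{-\Xi}$. Both are strictly positive.

As $\zeta\to0$, all reflection coefficients stay bounded except possibly one with $l=0$, which is $O(\zeta^{-2})$. For positive operators, $\det(1+K_1+K_2)\le\det(1+K_1)\det(1+K_2)$. Separating the rank-one term with $l=0$ gives

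$$
0<\Xi\le{\rm const}\,(1+|\ln\zeta|),
$$

so $E$ is finite. Convexity in $\ln c$ gives $0<c\partial_c\Xi(c)\le\Xi(c')/\ln(c'/c)$ for $c<c'<b-a$. This justifies differentiation under the integral, and $F=-dE/dc$.

It remains to examine contact. For $\kappa\ge\kappa_1=m+1/b$, the $|R_l|$ are bounded above and below by positive constants, and $\|Z\|\le1$. Therefore $\Xi\ge{\rm const}\,{\rm tr}\,ZZ^T$, with a constant independent of $c$.

Let $H=G_0-G_b^{\rm Dir}$, where $G_b^{\rm Dir}$ is the Dirichlet Green function of the outer ball. Using (2.5) and $Q_l\ge\kappa$, we obtain

$$
\oint_aH(\mathbf x,\mathbf x)\,dS=\sum_\alpha\frac{(ZZ^T)_{\alpha\alpha}}{P_l(a)+Q_l(a)}\le\frac{{\rm tr}\,ZZ^T}{\kappa}.
$$

The ball lies in the half-space $z<b$. By the maximum principle, $H(\mathbf x,\mathbf x)$ is at least the image term of that half-space. This term is $G_0$ at distance $2s$, where $s=\delta+a(1-\cos\theta)$ on the inner sphere.

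Now $G_0(2s)$ is $s^{2-D}$ times a positive function of $\kappa s$. Hence $\int_{\kappa_1}^\infty\kappa G_0(2s)\,d\kappa\ge{\rm const}\,s^{-D}$ for $s\le2b$. Since $d\zeta\ge d\kappa$, integration over the cap $\theta^2<\delta/b$ gives

$$
E\ge{\rm const}\cdot\delta^{-(D+1)/2}, \tag{4.5}
$$

with a positive constant independent of $c$. We have proved the following result.

*Let one sphere be Dirichlet and the other of Neumann type, in either order. For all $D\ge2$, $m\ge0$, $\xi$ and $a<b$,*

$$
F(c)<0\qquad\text{for all }0<c<b-a . \tag{4.6}
$$

*Moreover, $c|F(c)|$ increases strictly from $0$ to $\infty$, and $E$ obeys (4.5). The concentric position is the only equilibrium and is the global minimum of the energy.*

The well is infinitely deep. Under any constant external force, the total energy of the inner sphere therefore has its minimum away from the wall.

### Spheres of the same type

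We first show that $s=\|L\|<1$ and estimate $1-s^2$. For two Dirichlet spheres, $s\le e^{-\kappa\delta/3}$ by (A.5).

For two spheres of Neumann type, $s^2$ is an eigenvalue of $M$. Its eigenvector defines through (2.9) a nonzero solution $\phi$ that obeys the outer boundary condition. Near the inner sphere, the harmonic components $\phi_\alpha$ are multiples of $u_l-s^{-2}A_lv_l$. Put $p_l=P_l(a)-h_a>0$ and $q_l=Q_l(a)+h_a>0$. At $r=a$ these components satisfy

$$
\phi_\alpha'=(h_a-\eta_l)\phi_\alpha,\qquad \eta_l=(1-s^2)\frac{p_lq_l}{p_l+s^2q_l}.
$$

Green's identity becomes

$$
\mathcal E[\phi]+\zeta^2\|\phi\|^2=a^{D-1}\sum_\alpha\eta_l\,\phi_\alpha(a)^2 . \tag{4.7}
$$

The left side is positive, so $s<1$.

For small $\zeta$ the left side is at least ${\rm const}\,\zeta^2\|\phi\|_{H^1}^2$, because $\mathcal E\ge0$ and $\mathcal E[\phi]+\|\phi\|^2$ is equivalent to the squared $H^1$ norm. Also $\eta_l\le{\rm const}\,(1-s^2)(l+1)$. By the trace theorem, the right side is at most ${\rm const}\,(1-s^2)\|\phi\|^2_{H^1}$. Thus $1-s^2\ge{\rm const}\,\zeta^2$ for small $\zeta$, for both kinds of pair.

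The row and column of $L$ with $l=0$ have norm below one, and the rest of $L$ has bounded Hilbert–Schmidt norm. It follows that

$$
0<-\Xi\le{\rm tr}\,LL^T\left[1-\ln(1-s^2)\right]\le{\rm const}\,(1+|\ln\zeta|),
$$

so $E$ is finite.

We may now write $-\Xi=\sum_{p\ge1}{\rm tr}(LL^T)^p/p$. Each trace is an even power series in $c$ with nonnegative coefficients, and the first contains every even power. Integration term by term proves the following result.

*Let both spheres be Dirichlet, or both of Neumann type, and let (2.4) hold for $0\le c<c_*$, where $c_*\le b-a$. On this interval*

$$
E(c)=-\sum_{p=0}^\infty e_p\,c^{2p},\qquad e_p>0 . \tag{4.8}
$$

*In particular, $F$ and all its derivatives are positive for $0<c<c_*$.*

The sign of $F$ in this case can also be deduced from the inequality of [14] and rotational symmetry. Equation (4.8) fixes the sign of every Taylor coefficient.

### Sharpness and extensions

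For $m=0$ and $D\ge3$, the upper limit $h_a=0$ in (4.1) cannot be raised independently of $b$. To see this, take a Dirichlet outer sphere, fix $ah_a=\beta>0$, and let $a\to0$ at fixed $b$.

By (A.2) and (A.3), $|A_l|\le\sigma_l^2(a)\le(2a/b)^{2l+D-2}\sigma_l^2(b/2)$ for $a<b/2$. Dominated convergence therefore applies to $a^{2-D}k$ in (3.5). The quantity $a^{2-D}A_0$ tends to a positive multiple of $\kappa^{D-2}\beta/(\beta+D-2)$, while $a^{2-D}A_l\to0$ for $l\ge1$. Thus $k<0$ for small $a/b$, and the centre is unstable.

The signs and monotonicity above hold at each frequency separately. They therefore persist for the Matsubara sum at any temperature, provided its zero-frequency contribution to the force has a finite limit. They also persist when flat directions are added, since this only inserts a power of $\zeta$ in (3.3).

In particular, the electromagnetic field between parallel ideal cylinders splits into two scalar problems with $D=2$. A conducting wall imposes the Dirichlet condition on the axial electric field and the Neumann condition on the axial magnetic field. An infinitely permeable wall does the reverse. Hence (4.8) holds for the conducting cylinders of [7], and (4.6) holds when one cylinder is conducting and the other infinitely permeable.

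## 5. Cavities and bodies of arbitrary shape

The expansion (4.3) relies on both boundaries being spherical. For other shapes we use a differential inequality.

Let $L(\mathbf c)$ be a smooth family of real Hilbert–Schmidt operators with $\Delta_{\mathbf c}L=\kappa^2L$, and let $\Xi=\ln\det(1+LL^T)$. Put

$$
S=(1+LL^T)^{-1},\qquad \tilde S=(1+L^TL)^{-1},\qquad V_j=S^{1/2}(\partial_jL)\tilde S^{1/2}.
$$

Then $\partial_j\Xi=2\,{\rm tr}(L^TS\,\partial_jL)$. We differentiate again and use $1-L^TSL=\tilde S$ and $L^TS=\tilde S^{1/2}L^TS^{1/2}$. The result is

$$
\Delta_{\mathbf c}\Xi=2\kappa^2\,{\rm tr}(L^TSL)+2\sum_j\left[{\rm tr}\,V_j^TV_j-{\rm tr}\,(L^TV_j)^2\right]. \tag{5.1}
$$

This is a rearrangement of the Laplacian computed in [14]. In this form the last term can be bounded:

$$
{\rm tr}(L^TV_j)^2\le\|L\|^2\,{\rm tr}\,V_j^TV_j .
$$

Also $2x/(1+x)\ge\ln(1+x)$ for $0\le x\le1$. Consequently

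$$
\|L\|\le1\quad\Longrightarrow\quad\Delta_{\mathbf c}\Xi\ge\kappa^2\,\Xi . \tag{5.2}
$$

### A Robin sphere in a Dirichlet cavity

Let $\Omega$ be a bounded smooth cavity with Dirichlet Green function $G_\Omega$. The kernel $H=G_0-G_\Omega$ is smooth and positive definite in $\Omega$, and it solves $\Delta H=\kappa^2H$ in each variable. Hence $H(\mathbf x,\mathbf x')=\langle\psi(\mathbf x),\psi(\mathbf x')\rangle$, where $\psi$ takes values in the reproducing kernel space of $H$ and $\Delta\psi=\kappa^2\psi$.

Expand $\psi(\mathbf c+\mathbf y)=\sum_\alpha u_\alpha(\mathbf y)\psi_\alpha(\mathbf c)$. Each $\psi_\alpha$ is a fixed weighted average of translates of $\psi$, so $\Delta_{\mathbf c}\psi_\alpha=\kappa^2\psi_\alpha$.

Set $W_{\alpha\beta}=\langle\psi_\alpha,\psi_\beta\rangle$, so that $H=u^TWu$ near the sphere. Equation (2.7) holds with $G_\Omega$ in place of $G_b$, and with $w_\alpha(\mathbf x)$ the coefficient of $u_\alpha(\mathbf y')$ in $G_\Omega(\mathbf x,\mathbf c+\mathbf y')$. Equation (3.1) and the relation $\partial_cW=\kappa(XW+WX)$ are unchanged. So are (3.2) and (3.3).

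Let $Z$ be the operator with rows $\sigma_l(a)\psi_\alpha$. The argument of the appendix, with $G_\Omega$ in place of $G_b^{\rm Dir}$, gives $\|Z\|\le1$. It also bounds the Hilbert–Schmidt norm of $Z$ by a decreasing exponential in $\kappa$, locally uniformly in $\mathbf c$. Interior estimates for $\Delta_{\mathbf c}Z=\kappa^2Z$ extend this bound to the derivatives, so (3.3) can be differentiated under the integral.

By (A.3), $-1\le R_{a,l}<0$ whenever

$$
-\frac{D-2}{2a}\le h_a\le\bar P(a). \tag{5.3}
$$

Then (5.2) applies to $L=|R_a|^{1/2}Z\neq0$, and we obtain the following result.

*For a sphere satisfying (5.3), in particular a Neumann sphere, $\Delta_{\mathbf c}E>0$ at every position inside any bounded smooth Dirichlet cavity.*

Suppose the symmetry group of the cavity acts irreducibly about a point, as tetrahedral or cubic symmetry does. At that point the gradient of $E$ vanishes and the Hessian is a multiple of the unit matrix. The point is therefore a strictly stable equilibrium for every sphere satisfying (5.3) that fits there.

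In any convex cavity the proof of (4.5) applies with the tangent half-space at the nearest wall point. The energy then attains its minimum away from the wall, even without symmetry.

### Dielectric bodies in a fluid

Consider two disjoint bounded nonmagnetic bodies in a fluid, in $D=3$. Let the permittivities be bounded functions of imaginary frequency with $\varepsilon_1\ge\varepsilon_M\ge\varepsilon_2\ge1$. Assume that the first two inequalities are strict on some interval of frequencies.

The electromagnetic energy is given by (3.3) with [6,14]

$$
\Xi=\ln\det(1-T_1\gamma_{12}T_2\gamma_{21}),\qquad T_j=\chi_j(1+\chi_j\gamma_{jj})^{-1},\qquad \chi_j=\frac{\varepsilon_j}{\varepsilon_M}-1 .
$$

Here $\kappa^2=\varepsilon_M\zeta^2$, the operator $\gamma$ has Fourier symbol $(\kappa^2+\mathbf k\otimes\mathbf k)/(\kappa^2+k^2)$, and $\gamma_{ij}$ are its restrictions to the bodies.

This has the form required in (5.1), with $L=T_1^{1/2}\gamma_{12}|T_2|^{1/2}$. Indeed, the kernel of $\gamma_{12}$ is smooth and satisfies $\Delta_{\mathbf c}\gamma_{12}=\kappa^2\gamma_{12}$ under a relative translation. Together with its derivatives, it is bounded as $\zeta\to0$ and exponentially small at large $\zeta$.

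Since $0\le\gamma\le1$, splitting $\gamma=\gamma^{1/2}\gamma^{1/2}$ gives

$$
\|L\|^2\le\|T_1\gamma_{11}\|\,\|T_2\gamma_{22}\|\le\frac{\chi_1}{1+\chi_1}\cdot\frac{|\chi_2|}{1-|\chi_2|}.
$$

Together with (5.2), this proves the following result.

*For bodies of any shape, size and separation, $\Delta_{\mathbf c}E>0$ provided that at all imaginary frequencies*

$$
\left(1-\frac{\varepsilon_M}{\varepsilon_1}\right)\left(\frac{\varepsilon_M}{\varepsilon_2}-1\right)\le1 . \tag{5.4}
$$

The condition $\varepsilon_M\le2\varepsilon_2$ is sufficient for (5.4). For a ball in a spherical container, $E$ depends only on $c$, and $\Delta_{\mathbf c}E>0$ means $(c^2E')'>0$. Under (5.4), the levitation found in [11] therefore holds for every ratio of radii, with a restoring force at every displacement.

## 6. Conclusion

Formulas (2.7), (2.10)–(2.12) and (3.4) extend the vacuum densities and the surface energy of [2] to spheres with different centres. The net force (3.2) is independent of the curvature coupling, and its linear part is given by the single sum (3.5).

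The main result is (4.6), together with the bound (4.5). A Dirichlet sphere and a sphere of Neumann type form an infinitely deep well whose only equilibrium is the concentric position. For equal types, (4.8) shows that the force and all its derivatives point outwards. Inequality (5.2) gives a positive Laplacian, and hence stability at symmetric positions, in the scalar range (5.3) and the dielectric range (5.4).

For finite Robin coefficients above the intervals (4.1), the reflection coefficients change sign with $l$ and $\kappa$. Sections 2 and 3 still apply, but we have not determined the direction of the force at finite displacement in that case.

## Appendix: Translation matrix and convergence estimates

**Translation.** We start from the plane-wave representation of the regular waves, a standard route to translation formulas [17]:

$$
u_\alpha(\mathbf x)={\rm const}\int e^{\kappa\mathbf x\cdot\boldsymbol\omega}\,Y_\alpha(\boldsymbol\omega)\,d\boldsymbol\omega .
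$$

The constant does not depend on $\alpha$. A shift by $\mathbf c$ multiplies the integrand by $e^{\kappa c\cos\theta}$, which gives the first relation in (2.5). The second follows by expanding $G_0(\mathbf c+\mathbf y',\mathbf x)$ about both centres for small $\mathbf y'$.

**Minors.** Choose the harmonics in the form

$$
(\sin\theta)^j\,p^{(j)}_{l-j}(\cos\theta)\,y_{j\mu},\qquad l\ge j .
$$

Here $y_{j\mu}$ is a harmonic of degree $j$ on $S^{D-2}$, with $j=0,1$ if $D=2$. The $p^{(j)}_i$ are the orthonormal polynomials with positive leading coefficients for the even weight $(1-x^2)^{j+(D-3)/2}$.

By the three-term recurrence, $X$ preserves $(j,\mu)$ and changes $l$ by $\pm1$ with positive matrix elements. Order the basis first by $(j,\mu)$ and then by $l$. In this order $X$ connects only adjacent indices.

For index sets of size $N$, the minor $\det U_{IJ}$ is the matrix element of $U^{\otimes N}$ between the ordered exterior products $e_I$ and $e_J$. On this antisymmetric space $U^{\otimes N}=\exp(\kappa cX^{(N)})$, where the bounded operator $X^{(N)}$ is the sum of $X$ acting on each factor.

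The operator $X^{(N)}$ moves one index to an adjacent place. If that place is occupied, the term vanishes. Otherwise the order of the indices is unchanged, so no minus sign appears. All entries of $X^{(N)}$ are thus nonnegative, and

$$
\det U_{IJ}=\sum_{p=0}^\infty\frac{(\kappa c)^p}{p!}\left[(X^{(N)})^p\right]_{IJ} \tag{A.1}
$$

has nonnegative coefficients. Each step changes the sum of the degrees by one, so only powers of one parity occur.

**Radial functions.** The quantities $r^{D-1}P_l(r)$ and $r^{D-1}Q_l(r)$ are the minima of

$$
\int\left[f'^2+\left(\kappa^2+\frac{l(l+D-2)}{\rho^2}\right)f^2\right]\rho^{D-1}d\rho,\qquad f(r)=1,
$$

over $(0,r)$ and $(r,\infty)$ respectively. They therefore increase strictly with $l$ and $\kappa$, and are concave in $\kappa^2$.

The Bessel recurrences give

$$
P_l=\frac lr+\kappa\frac{I_{\nu+1}}{I_\nu},\qquad Q_l=\frac{l+D-2}{r}+\kappa\frac{K_{\nu-1}}{K_\nu}=-\frac lr+\kappa\frac{K_{\nu+1}}{K_\nu}.
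$$

Together with $Q_0\le Q_l\le Q_{l+1}$, these imply

$$
\frac lr\le P_l\le\frac lr+\kappa,\qquad \max\left(\kappa,\frac{l+D-2}r\right)\le Q_l\le\kappa+\frac{l+D-1}r . \tag{A.2}
$$

Also $P_0/\kappa\to1$ as $\kappa\to\infty$. Hence $P_l$ and $Q_l$ are comparable to $\kappa+l/r$ for $\kappa\ge\kappa_1>m$. In that range the coefficients (2.6) are uniformly bounded. For Neumann type they are also bounded away from zero.

As $\kappa\to m$, the coefficients with $l\ge1$ remain bounded, by (A.2) and strict monotonicity in $l$. By concavity, the denominators with $l=0$ are at least ${\rm const}\,\zeta^2$.

The representation $I_\nu(z)K_\nu(z)=\int_0^\infty tJ_\nu^2(t)(t^2+z^2)^{-1}dt$ [18] shows that this product decreases with $z$. Therefore

$$
Q_l-P_l=-(\ln u_lv_l)'\ge\frac{D-2}{r}. \tag{A.3}
$$

Finally, $(\ln\sigma_l^2)'=P_l+Q_l\ge l/r+\kappa$, so

$$
\frac{\sigma_l(r)}{\sigma_l(r')}\le\left(\frac r{r'}\right)^{l/2}e^{-\kappa(r'-r)/2},\qquad r<r' . \tag{A.4}
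$$

**The operator $Z$.** For a finite vector $f$, place on $|\mathbf y|=a$ the source

$$
\sum_\alpha f_\alpha\,[u_l(a)v_l(a)]^{-1/2}\,Y_\alpha\,d\boldsymbol\omega .
$$

Its quadratic form with the kernel $G_b^{\rm Dir}=G_0-u^T\sigma(b)^{-2}u$ equals $\|f\|^2-\|Z^Tf\|^2$. This Green function is positive definite, so $\|Z\|\le1$ whenever $a+c<b$.

Apply this bound to the radii $a'=a+\delta/3$ and $b'=b-\delta/3$. Then

$$
Z(a,b)=\frac{\sigma(a)}{\sigma(a')}\,Z(a',b')\,\frac{\sigma(b')}{\sigma(b)},\qquad \|Z(a,b)\|\le e^{-\kappa\delta/3}. \tag{A.5}
$$

By (A.4) the outer factors decay geometrically in $l$, while $D_l$ grows polynomially. Thus $Z$ has trace norm $O(e^{-\kappa\delta/3})$. Vectors in the ranges of $Z$ and $Z^T$ decay geometrically, so the solution (2.9) is smooth up to both spheres.

The bound (A.4) also controls $\sigma(a)v(\mathbf y)$ and $\sigma(b)^{-1}u(\mathbf x)$ at interior points. This proves the convergence asserted in section 2.

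For complex $c$, Eq. (A.1) gives $|Z_{\alpha\beta}(c)|\le Z_{\alpha\beta}(|c|)$. Hence $Z$ is analytic for $|c|<b-a$ in the Hilbert–Schmidt norm, which justifies the differentiations and expansions in $c$.

## References

1. T. H. Boyer, Phys. Rev. A **9**, 2078 (1974).
2. A. A. Saharian, Phys. Rev. D **63**, 125007 (2001), hep-th/0012185.
3. A. A. Saharian, Phys. Rev. D **69**, 085005 (2004); S. A. Fulling, J. Phys. A **36**, 6857 (2003).
4. K. A. Milton and A. A. Saharian, arXiv:1109.1497; S. Bellucci, A. A. Saharian and N. A. Saharyan, arXiv:1407.0879.
5. T. Emig, N. Graham, R. L. Jaffe and M. Kardar, Phys. Rev. D **77**, 025005 (2008), arXiv:0710.3084.
6. O. Kenneth and I. Klich, Phys. Rev. B **78**, 014103 (2008).
7. D. A. R. Dalvit, F. C. Lombardo, F. D. Mazzitelli and R. Onofrio, quant-ph/0608033; F. D. Mazzitelli, D. A. R. Dalvit and F. C. Lombardo, quant-ph/0610181; F. C. Lombardo, F. D. Mazzitelli and P. I. Villar, arXiv:0808.3368.
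8. S. Zaheer, S. J. Rahi, T. Emig and R. L. Jaffe, arXiv:0908.3270.
9. L. P. Teo, arXiv:1112.3442; arXiv:1403.7278.
10. A. W. Rodriguez, J. N. Munday, J. D. Joannopoulos, F. Capasso, D. A. R. Dalvit and S. G. Johnson, Phys. Rev. Lett. **101**, 190404 (2008).
11. S. J. Rahi and S. Zaheer, arXiv:0909.4510.
12. O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); C. P. Bachas, J. Phys. A **40**, 9089 (2007).
13. A. El Soufi and E. M. Harrell, arXiv:1402.3900.
14. S. J. Rahi, M. Kardar and T. Emig, Phys. Rev. Lett. **105**, 070404 (2010), arXiv:0911.5364.
15. S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).
16. H. Diao and J. Zhang, arXiv:2611.15063.
17. R. C. Wittmann, IEEE Trans. Antennas Propag. **36**, 1078 (1988).
18. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.535.
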